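\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\ssm}{\smallsetminus}

\title{Diameters of pebble tree polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pebble tree polytopes of V.~Pilaud generalize permutahedra and associahedra, and contain all assocoipahedra as faces.
We address his question on their diameter, which we determine up to absolute constant factors for all values of the parameters.
With $\ell \ge 3$ leaves and $k \ge 2$ colors it has order $\ell k \log k$, although some faces have diameter of order~$\ell k^2$.
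With one color, we prove that it is $4\ell - O(\sqrt{\ell})$.
More generally, every $d$-dimensional assocoipahedron has diameter at least $2d - O(\sqrt{d})$, and this is asymptotically sharp when all but $o(d)$ of its inputs are consecutive.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

The diameter of a polytope is the largest distance between two vertices of its graph.
For the permutahedron on $k$ letters, counting inversions gives~$\binom{k}{2}$.
The associahedron is harder.
D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT88} used hyperbolic volumes to prove that its diameter is $2d-4$ in large dimension~$d$.
P.~Dehornoy~\cite{Dehornoy} obtained $2d - O(\sqrt{d})$ combinatorially, and L.~Pournin~\cite{Pournin14} proved the exact formula for all~$d > 9$.
Later work treated the associahedra of type~$D$~\cite{CeballosPilaud}, the cyclohedra~\cite{Pournin17}, and the tree associahedra~\cite{CLP}.

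V.~Pilaud~\cite{Pilaud} constructed the \defn{pebble tree polytopes}, which depend on a number~$\ell$ of leaves and on $k = b+u$ colors, of which $b$ are balanced and $u$ are unbalanced.
They are permutahedra when~$\ell = 1$ and associahedra when~$k = 0$.
His motivation was the case of one color, whose faces realize the \defn{assocoipahedra} introduced by K.~Poirier and T.~Tradler~\cite{PoirierTradler} for algebraic string topology.
In~\cite[Sect.~2.4]{Pilaud}, he asked for the diameter~$\delta_\ell^{b,u}$ of these polytopes.
We are not aware of earlier results beyond the two classical cases.

We first find the order of magnitude of this diameter in all cases (Theorem~\ref{thm:order}).
For~$\ell \ge 3$, it is
\[
\delta_\ell^{b,u} = \Theta\big( \ell \, (k+1) \log(k+2) \big),
\]
with constants independent of~$\ell$, $b$ and~$u$.
The quadratic behavior of the permutahedron thus disappears as soon as there are three leaves.
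The reason is that the three arcs around a binary node can be used as stacks to sort the colors.
The lower bound adapts the encoding method of~\cite{STT92}.

We then find the leading constant for one color (Corollary~\ref{coro:oneColor}):
\[
\delta_\ell^{1,0} = 4\ell - O(\sqrt{\ell})
\qquad\text{and}\qquad
\delta_\ell^{0,1} = 4\ell - O(\sqrt{\ell}).
\]
This follows from a lower bound $2d - O(\sqrt{d})$ valid for all assocoipahedra (Theorem~\ref{thm:assocoipahedra}).
We see their vertices as triangulations of a polygon with a spanning tree of marked edges.
The bound would be easy to explain if both the triangulation and the tree needed two flips per edge.
The tree alone does not: two non-crossing spanning trees on $n$ points in convex position are always related by at most $5n/3$ edge exchanges~\cite{BKUV}.
We therefore have to show that every saving on the tree is paid for by the triangulation.
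We do so for two shifted zigzags, a type of example already present in~\cite{Dehornoy, Pournin14}.
Our way of charging flips to vertices descends from the collapsing and deletion arguments of these two papers.
The new point is that the order of the vertices is chosen according to the motion of the tree.

Section~\ref{sec:triangulations} translates pebble trees into pebbled triangulations and describes a standard way to simplify them.
Section~\ref{sec:order} treats an arbitrary number of colors, by sorting (Section~\ref{subsec:sorting}) and by counting (Section~\ref{subsec:encoding}).
Section~\ref{sec:assocoipahedra} treats the assocoipahedra.
After a lemma on triangulations (Section~\ref{subsec:second}), we define the extremal pair (Section~\ref{subsec:zigzags}) and count separately its two kinds of flips (Sections~\ref{subsec:rotations} and~\ref{subsec:slides}).


\section{Pebble tree flips}
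\label{sec:triangulations}

We recall the pebble tree flip graph (Section~\ref{subsec:trees}), draw it on a polygon (Section~\ref{subsec:polygons}), and connect each of its vertices to a star (Section~\ref{subsec:stars}).


\subsection{Pebble trees}
\label{subsec:trees}

Consider an ordered rooted tree with $\ell$ leaves, whose nodes (the non-leaves) carry colored pebbles.
The \defn{defect} of a subtree for a color is its number of leaves minus its number of pebbles of this color.

\begin{definition}[\cite{Pilaud}]
Such a tree is a \defn{pebble tree} if all unary nodes carry a pebble and all defects are $0$ or~$1$.
A color is \defn{balanced} if the whole tree has defect~$0$, and \defn{unbalanced} otherwise.
A pebble tree is \defn{maximal} if each node is either binary without pebbles or unary with one pebble.
\end{definition}

We use the following facts from~\cite[Sects.~2 \& 3]{Pilaud}.
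A maximal pebble tree has $N = \ell(k+1)-u-1$ nodes.
If we contract an arc joining two of its nodes and merge their pebbles, then exactly one other maximal pebble tree has the same contraction.
Passing from one to the other is the \defn{flip} of this arc.
The maximal pebble trees and their flips form the graph of the pebble tree polytope.


\subsection{Pebbled triangulations}
\label{subsec:polygons}

Let~$\ell \ge 2$.
Consider a convex polygon with vertices $0, \dots, \ell$, and call $\{0,\ell\}$ its \defn{root side}.
The \defn{edges} of a triangulation are its diagonals and the sides of the polygon.

\begin{definition}
A \defn{pebbled triangulation} is a triangulation with a linearly ordered set of pebbles on each edge, such that the pebbles of each color lie on distinct edges forming a spanning tree.
The order is read across the edge.
Each triangle thus sees three \defn{stacks}, and the top of a stack is the pebble closest to this triangle.
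We require that the bottom of the root side consists of one pebble of each unbalanced color, in a fixed order.
These pebbles are \defn{frozen}, and the others are \defn{free}.
\end{definition}

\begin{proposition}
\label{prop:model}
The maximal pebble trees are in bijection with the pebbled triangulations, and the flips become the following operations:
\begin{itemize}
\item a \defn{rotation} replaces a diagonal without pebbles by the other diagonal of its quadrilateral,
\item an \defn{exchange} swaps two consecutive free pebbles of an edge,
\item a \defn{slide} moves a free pebble from the top of a stack to the top of another stack of the same triangle, so that its color still forms a spanning tree.
\end{itemize}
\end{proposition}

\begin{proof}
Erasing the unary nodes leaves a binary tree, dual to a triangulation.
Place the pebbles of each arc on the dual edge, and add the frozen pebbles.

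Fix a color and an edge~$ij$ with~$i < j$.
Let $E^+_{ij}$ (resp.~$E^-_{ij}$) be the multiset of edges within~$[i,j]$ carrying a free pebble of this color, including (resp.~excluding)~$ij$.
The corresponding defects are $j-i-|E^\pm_{ij}|$.
Assume that all defects are $0$ or~$1$.
We claim that $E^\pm_{ij}$ is a spanning tree of~$[i,j]$ when its defect is~$0$, and a spanning forest with two components separating $i$ from~$j$ when its defect is~$1$.
This is clear for~$E^-_{i,i+1} = \varnothing$.
For a triangle $i < m < j$, we have $E^-_{ij} = E^+_{im} \cup E^+_{mj}$, and at most one of these two sets has defect~$1$.
Finally, $E^+_{ij}$ can differ from~$E^-_{ij}$ only by one copy of~$ij$, and only if $E^-_{ij}$ has defect~$1$.
The claim follows by induction, and at the root side it gives a spanning tree.
Conversely, in a spanning tree, each vertex of~$[i,j]$ is joined to $i$ or~$j$ within~$E^-_{ij}$, so all defects are $0$ or~$1$.

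The three operations are the flips of an arc between two binary nodes, between two unary nodes, and between a unary and a binary node.
\end{proof}

The destination of a slide is forced.
Removing the pebble cuts its spanning tree in two parts, and exactly one other edge of the triangle joins them.
In particular, if a color occupies two edges of a triangle, then its pebbles slide to the third one.

\begin{remark}
\label{rem:assocoipahedra}
A \defn{signature}~$\alpha$ labels each side of an $n$-gon as an \defn{input} or an \defn{output}, with $q \ge 1$ outputs.
By~\cite[Sects.~2.1 \& 3.3]{Pilaud}, the $\alpha$-assocoipahedron is the face of the pebble tree polytope with one balanced color in which each input carries a frozen pebble.
Its vertices are thus the pairs~$(T,S)$, where $T$ is a triangulation and $S \subseteq T$ is a spanning tree containing all inputs.
Its edges are the rotations and the slides of the $q-1$ free pebbles, and its dimension is~$d = n+q-4$.
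The cases $(b,u) = (1,0)$ and $(b,u) = (0,1)$ are the signatures with no input and with one input.
\end{remark}


\subsection{Stars}
\label{subsec:stars}

Fix a vertex~$v$ of the polygon and call \defn{spokes} the edges incident to~$v$.
A \defn{star} at~$v$ is a pebbled triangulation in which all diagonals are spokes and all free pebbles lie on spokes.
The next lemma extends the classical argument of~\cite{CulikWood, STT88}.
It also holds in the setting of Remark~\ref{rem:assocoipahedra}.

\begin{lemma}
\label{lem:star}
Any pebbled triangulation can be turned into a star at~$v$ using one rotation for each diagonal that is not a spoke, and one slide for each free pebble that is not on a spoke.
\end{lemma}

\begin{proof}
Until we reach a star, some triangle at~$v$ has an opposite edge~$e$ that is a diagonal or carries a free pebble.
If $e$ carries a free pebble, we slide its top pebble, which lands on a spoke.
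Otherwise, we rotate~$e$, which becomes a spoke.
\end{proof}


\section{Pebble tree diameters}
\label{sec:order}

This section proves the following statement, in which all implied constants are absolute.
Recall that $\delta_1^{b,u} = \binom{b}{2}$ is the diameter of a permutahedron.

\begin{theorem}
\label{thm:order}
Let~$k = b+u$. Then
\[
\delta_2^{b,u} = \Theta\big( u^2 + k \log(k+1) \big)
\qquad\text{and}\qquad
\delta_\ell^{b,u} = \Theta\big( \ell \, (k+1) \log(k+2) \big) \quad\text{for all } \ell \ge 3.
\]
\end{theorem}


\subsection{Sorting pebbles}
\label{subsec:sorting}

Consider a triangle with stacks $e$, $f$ and~$g$.
The difficulty in sorting is that we cannot choose where a pebble slides.
We use the pebbles of~$e$ to steer those of~$f$.

\begin{lemma}
\label{lem:split}
Assume that the top $m$ pebbles of~$f$ are free, and that their set~$X$ of colors also appears on~$e$.
Assume that $Y \subseteq X$ is the set of colors of the top $|Y|$ pebbles of~$e$, and that these are free.
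With at most $4m$ slides, we can reorder the top $m$ pebbles of~$f$ so that $Y$ is above~$X \ssm Y$, or below it, as we wish.
The relative orders within $Y$ and within $X \ssm Y$ are preserved, and nothing else changes.
\end{lemma}

\begin{proof}
Slide the top $|Y|$ pebbles of~$e$, which go to~$g$.
Then slide the top $m$ pebbles of~$f$.
Those of~$Y$ go to~$e$ and the others go to~$g$.
All colors of~$X$ now occupy $e$ and~$g$.
We can therefore slide these two groups back to~$f$, one after the other, in either order.
Finally, slide the remaining pebbles of~$Y$ from $g$ back to~$e$.
\end{proof}

\begin{lemma}
\label{lem:sort}
Assume that the top $m$ pebbles of~$e$ and the top $m$ pebbles of~$f$ are free and have the same set~$X$ of colors.
With at most $32 m \lceil \log_2 m \rceil$ slides, we can put those of~$f$ in any order without changing anything else.
\end{lemma}

\begin{proof}
Since slides are reversible, it suffices to copy the order of~$e$ on~$f$ with $16 m \lceil \log_2 m \rceil$ slides.
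We use induction on~$m$.
Let $Y$ be the top $\lfloor m/2 \rfloor$ colors of~$e$, and let~$W = X \ssm Y$.
By Lemma~\ref{lem:split}, we bring $W$ to the top of~$f$, and then to the top of~$e$.
By induction, we give $W$ the same order on~$f$ as on~$e$.
By Lemma~\ref{lem:split} again, we bring $Y$ to the top of~$f$, and then to the top of~$e$, which restores~$e$.
We finish by induction on~$Y$.
Apart from the two recursive calls, we have used at most $16m$ slides.
\end{proof}


\subsection{Encoding walks}
\label{subsec:encoding}

The next lemma is the argument of~\cite{STT92}.
We include it to make clear that the bound does not depend on the number of colors other than through~$N$.

\begin{lemma}
\label{lem:ball}
At most $2 \cdot 4^N \cdot 16^m$ maximal pebble trees lie within distance~$m$ of a given one.
\end{lemma}

\begin{proof}
We think of a flip as destroying the two ends of an arc and creating two new nodes.
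It depends only on these two nodes and on the defects of the subtrees attached to them.
It affects the defects of no subtree other than the one below the flipped arc.
Hence flips of arcs with disjoint ends commute.

Given a walk starting at a tree~$P$, mark each node of~$P$ with the incident arc whose flip destroys it, or with a blank if it survives.
There are at most $4^N$ markings.
We claim that the walks of length~$m$ with a given marking have at most $16^m$ endpoints, which implies the lemma.

If~$m \ge 1$ and such a walk exists, then some arc is the mark of both its ends.
Choose one such arc~$e$, depending only on $P$ and the marking.
In any of our walks, the first flip that touches an end of~$e$ is the flip of~$e$, so it commutes with all earlier flips.
We may thus assume that the walk starts with it.
The rest of the walk has length~$m-1$, and its marking is known except at the two new nodes, which leaves at most $16$ possibilities.
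The claim follows by induction.
\end{proof}


\subsection{Order of magnitude}

We now combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
In a star at~$0$, each color occupies all $\ell$ spokes.
By Lemma~\ref{lem:star}, every vertex of the flip graph is within distance~$\ell(k+1)$ of such a star.
For the upper bounds, it remains to bring any star to a fixed one.
Fix an order of the colors with the balanced ones first.

Assume that~$\ell \ge 3$.
Each spoke~$\{0,x\}$ with~$x < \ell$ shares a triangle with another spoke different from the root side.
By Lemma~\ref{lem:sort}, we can put its pebbles in the fixed order, as seen from the triangle~$\{0,x,x+1\}$.
The balanced colors are then on top of both spokes of the triangle~$\{0,\ell-1,\ell\}$, so Lemma~\ref{lem:sort} also sorts the root side.
This takes $O(\ell k \log(k+1))$ flips.

Assume that~$\ell = 2$.
We apply Lemma~\ref{lem:split}, with $e$ the root side and $Y$ the balanced colors, to bring them to the top of~$f = \{0,1\}$.
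We sort the balanced colors on both spokes by Lemma~\ref{lem:sort}, and the unbalanced colors on~$f$ by at most $\binom{u}{2}$ exchanges.

For the lower bounds, observe that there are at least $(k!)^{\ell-1}$ stars at~$0$.
Lemma~\ref{lem:ball} gives
\[
4 \, \delta_\ell^{b,u} \ge (\ell-1) \log_2 (k!) - 2\ell(k+1) - 1.
\]
This has order~$\ell k \log k$ for all~$\ell \ge 2$ once $k$ exceeds an absolute constant.
For bounded~$k$ and~$\ell \ge 3$, we use~$\delta_\ell^{b,u} \ge \ell-2$, which holds since a star at~$0$ and a star at~$\ell$ share no diagonal.

Finally, let~$\ell = 2$.
The diameter is positive when~$k \ge 1$.
The $u$ free unbalanced pebbles stay on the path between the two leaves of the tree, and their order along this path changes only by exchanges.
Reversing it takes at least $\binom{u}{2}$ flips.
\end{proof}

\begin{remark}
The stars at~$0$ are the vertices of a face, which is a product of permutahedra of diameter $(\ell-1)\binom{k}{2} + \binom{b}{2}$.
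For $\ell \ge 3$ and large~$k$, some pairs of its vertices are therefore joined by no geodesic within this face.
So the non-leaving-face property of associahedra~\cite{STT88, CeballosPilaud} fails for pebble tree polytopes.
\end{remark}


\section{Assocoipahedron diameters}
\label{sec:assocoipahedra}

We now work in the setting of Remark~\ref{rem:assocoipahedra}.
The inputs form $q$ disjoint paths covering the vertices of the polygon, some of which may be single vertices.
Let $\iota(\alpha)$ be the number of inputs outside a longest one of these paths.

\begin{theorem}
\label{thm:assocoipahedra}
There is an absolute constant~$C$ such that, for any signature~$\alpha$ on $n \ge 3$ sides, the diameter~$\delta(\alpha)$ and the dimension~$d$ of the $\alpha$-assocoipahedron satisfy
\[
2d - C\sqrt{n} \le \delta(\alpha) \le 2d + \iota(\alpha).
\]
\end{theorem}

Note that~$n \le d+3$.
For~$q = 1$, this is the known estimate for the associahedron.
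At the other extreme, we obtain the following.

\begin{corollary}
\label{coro:oneColor}
Both $\delta_\ell^{1,0}$ and $\delta_\ell^{0,1}$ are equal to~$4\ell - O(\sqrt{\ell})$.
Moreover, $\delta_\ell^{1,0} \le 4\ell - 12$ for~$\ell \ge 16$.
\end{corollary}

\begin{proof}
In both cases $n = \ell+1$ and $\iota(\alpha) = 0$, while $d = 2\ell-2$ and $d = 2\ell-3$ respectively.
When there is no input, the star at~$v$ is unique, and $(T,S)$ is at distance at most $2n-2-\deg_T(v)-\deg_S(v)$ from it.
For two pairs $(T,S)$ and~$(T',S')$, the sum of the four degrees has average $12 - 16/n$ over~$v$.
It is thus at least~$12$ at some vertex when~$n > 16$, and the distance is at most $4n-16 = 4\ell-12$.
\end{proof}

The lower bound of Theorem~\ref{thm:assocoipahedra} follows from Propositions~\ref{prop:rotations} and~\ref{prop:slides} below.
We first prepare a tool to count rotations.


\subsection{Second vertices}
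\label{subsec:second}

Let~$M = \lfloor n/2 \rfloor$.
Label the vertices $L_1, \dots, L_M, R_{n-M}, \dots, R_1$ in cyclic order, so that $L_1R_1$ is an output.
We picture a left chain and a right chain, with indices increasing downwards.
Fix any total order~$\prec$ on the vertices that increases with the index along each chain.

Let $v$ be neither first nor last for~$\prec$.
Removing $v$ from the boundary cycle leaves a path, which consists of the vertices before~$v$ followed by the vertices after~$v$.
Hence any triangulation has a unique triangle~$\{x,v,y\}$ with~$x \prec v \prec y$.
We call $\beta(v) = y$ the \defn{successor} of~$v$.
The \defn{second vertex} of a rotation is the second vertex of its quadrilateral for~$\prec$.

\begin{lemma}
\label{lem:successor}
A rotation changes the successor of its second vertex and of no other vertex.
If it changes this successor between $x$ and~$y$, where~$x \prec y$, then $\beta(x) = y$ both before and after the rotation.
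\end{lemma}

\begin{proof}
Let $v_1 \prec v_2 \prec v_3 \prec v_4$ be the vertices of the quadrilateral.
The triangles $v_1v_2v_3$ and $v_1v_2v_4$ have middle vertex~$v_2$, so one of them is destroyed and the other is created.
The same holds for $v_1v_3v_4$ and~$v_2v_3v_4$, and both give~$\beta(v_3) = v_4$.
\end{proof}

\begin{lemma}
\label{lem:run}
Let $V$ be a set of vertices that are neither first nor last for~$\prec$, and let $z$ be its last element.
Consider a sequence of rotations.
Assume that initially $\beta(x) \in V$ for all~$x \in V \ssm \{z\}$, and that finally $\beta$ takes on~$V \ssm \{z\}$ at least $m$ distinct values after~$z$.
Then at least $2m-1$ of these rotations have their second vertex in~$V$.
\end{lemma}

\begin{proof}
At least $m$ vertices of~$V$ see their successor change from inside~$V$ to outside~$V$.
It suffices to find $m-1$ further rotations, each changing the successor of a vertex of~$V$ from a value outside~$V$.

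Let $w$ be one of the $m$ final values, other than the initial successor of~$z$.
Let $x$ be the last element of~$V$ whose successor is~$w$ at some time.
Its initial successor is not~$w$, so some rotation changes $\beta(x)$ from a vertex~$y$ to~$w$.
If~$y \in V$, then $x \prec y \prec w$, and $\beta(y) = w$ at that time by Lemma~\ref{lem:successor}.
This contradicts the choice of~$x$, so~$y \notin V$.
Distinct values~$w$ give distinct rotations.
\end{proof}


\subsection{Shifted zigzags}
\label{subsec:zigzags}

Assume that $n$ is large, and let~$h = \lfloor \sqrt{n} \rfloor$.
Define two zigzag paths
\[
Z = \big\{ R_xL_y \mid y-x \in \{h,h+1\} \big\}
\qquad\text{and}\qquad
Z' = \big\{ L_xR_y \mid y-x \in \{h,h+1\} \big\}.
\]
Each cuts the polygon into two end polygons with at most $h+3$ vertices, and a \defn{strip} of triangles that each contain exactly one side of the polygon.
Choose triangulations $T \supseteq Z$ and~$T' \supseteq Z'$.
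No edge of~$Z$ lies in an end polygon of~$Z'$, nor conversely, so $Z \cap T' = Z' \cap T = \varnothing$.

Let $A \subseteq Z$ consist of the upper edges of those triangles of the strip that contain an output.
The inputs and~$A$ form a forest.
Indeed, the region bounded by a cycle cannot lie below an edge of~$A$ on this cycle, since the cycle would then contain an output.
So it lies above all such edges, and the cycle contains the output~$L_1R_1$, which is impossible as well.
Extend this forest to a spanning tree~$S$ of~$T$.
Define $A' \subseteq Z'$ and~$S' \subseteq T'$ in the same way.
Note that $|A|$ and~$|A'|$ are~$q - O(h)$, so only $O(h)$ free pebbles of~$S$ lie outside~$A$.

From now on, we fix a walk from $(T,S)$ to~$(T',S')$, and we follow each pebble along it.

\begin{definition}
A pebble is \defn{direct} if it starts in~$A$, ends in~$A'$, and slides only once.
Its \defn{pivot} is the common vertex of its initial and final edges, and its \defn{height} is the index of its pivot.
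\end{definition}

Consider a direct pebble with pivot~$R_j$.
Its initial edge is~$R_jL_a$ and its final edge is~$R_jL_c$, where
\[
a \in \{j+h, \, j+h+1\}
\qquad\text{and}\qquad
c \in \{j-h-1, \, j-h\}.
\]
The initial edge is present until the slide, and the final edge is present from the slide on.
We call $\{L_c, \dots, L_a\}$ the \defn{pocket} of this pebble.
At the time of the slide, $L_cL_a$ is an edge, so all neighbors of $L_{c+1}, \dots, L_{a-1}$ lie in the pocket.
Symmetrically, a direct pebble with a left pivot has a pocket on the right chain.

\begin{lemma}
\label{lem:separation}
If $R_j$ and~$L_p$ are pivots of direct pebbles, then~$|j-p| \ge h$.
\end{lemma}

\begin{proof}
Otherwise, the initial edge of each of the two pebbles crosses the final edge of the other.
Each of them would have to slide before the other.
\end{proof}

A direct pebble is \defn{central} if its height lies in~$[3h, M-3h]$.
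Only $O(h)$ direct pebbles are not central.
We group the central ones into \defn{clusters}, separately for left and right pivots.
Among those not yet grouped, pick one of smallest height~$j$ and call it a \defn{leader}.
Its cluster consists of the central direct pebbles with a pivot on the same chain and a height in~$[j, j+2h+2]$.
The pockets of the leaders are disjoint, and the number~$K$ of clusters is~$O(\sqrt{n})$.
We now show that each cluster costs about $2h$ rotations and saves at most about $2h$ slides.


\subsection{Counting rotations}
\label{subsec:rotations}

The \defn{level} of a vertex in the pocket of a leader is the height of this leader.
The level of any other vertex is its index.
Levels weakly increase along each chain.
Let $\prec$ order the vertices by level, breaking ties by putting the left chain first, and then by index.
The pocket of each leader is an interval for~$\prec$.
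We will use that
\begin{equation}
\label{eq:level}
\text{the level of $R_x$ is either $x$, or the height $p$ of a leader with a left pivot and $|p-x| \le h+1$.}
\end{equation}

\begin{proposition}
\label{prop:rotations}
The walk contains at least $2n + 2hK - O(\sqrt{n})$ rotations.
\end{proposition}

\begin{proof}
We count rotations according to their second vertex.
We only treat the left chain.
The right chain is treated in the same way, exchanging left with right and reversing the walk.

\medskip\noindent\textbf{Inside a pocket.}
Consider a leader with pivot~$R_j$ and pocket~$\{L_c, \dots, L_a\}$, which slides at time~$t$.
By~\eqref{eq:level} and Lemma~\ref{lem:separation}, the vertex~$R_x$ comes before the pocket if~$x \le j-2$, and after the pocket if~$x \ge j+2$.

We first count rotations before time~$t$.
Let $U$ be the set of vertices before the pocket.
For $j-h < x < j+h$, the vertex~$L_x$ initially has the neighbor~$R_{x-h-1} \in U$, and it has no neighbor in~$U$ at time~$t$.
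So some rotation removes its only remaining edge to~$U$.
The other two vertices of this quadrilateral remain neighbors of~$L_x$, so they are not in~$U$.
Hence the second vertex lies between $L_c$ and~$L_x$ for~$\prec$, and thus in the pocket.
These $2h-1$ rotations are distinct, since they remove distinct edges.

We next count rotations after time~$t$, applying Lemma~\ref{lem:run} to~$V = \{L_{c+1}, \dots, L_a\}$.
At time~$t$, the successors of $L_{c+1}, \dots, L_{a-1}$ lie in~$V$.
For $j-h+2 \le x \le j+h-1$, the triangle $L_{x-1}L_xR_{x+h}$ of~$T'$ shows that the final successor of~$L_x$ is~$R_{x+h}$, which comes after the pocket.
This gives at least $2(2h-2)-1$ rotations.

In total, at least $6h-6$ rotations have their second vertex in the pocket.
As the pocket has at most $2h+3$ vertices, this is at least twice its size plus~$2h-12$.

\medskip\noindent\textbf{Outside the pockets.}
Consider the vertices~$L_x$ that lie in no pocket of a leader.
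Discard those with~$x \notin [3h, M-3h]$, and those for which $x$ is within distance~$1$ of the height of a leader with a left pivot.
This discards $O(\sqrt{n})$ vertices.
Partition the others into $O(\sqrt{n})$ sets $V = \{L_i, \dots, L_{i'}\}$ of at most $h$ consecutive vertices.

For such a set, no leader with a left pivot has its height in~$[i-1, i'+1]$.
By~\eqref{eq:level}, for~$x \in [i,i']$ the level of~$R_{x-h}$ is less than~$i$ and the level of~$R_{x+h}$ is more than~$i'$.
The triangles $R_{x-h}L_xL_{x+1}$ of~$T$ and $L_{x-1}L_xR_{x+h}$ of~$T'$ then show that the successor of~$L_x$ is initially~$L_{x+1}$ and finally~$R_{x+h}$.
By Lemma~\ref{lem:run}, at least $2|V|-3$ rotations have their second vertex in~$V$.

\medskip
Summing over all pockets and all sets~$V$ on both chains gives the result.
\end{proof}


\subsection{Counting slides}
\label{subsec:slides}

A cluster may contain about $4h$ direct pebbles, which is twice what Proposition~\ref{prop:rotations} pays for.
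We recover the difference because the vertices inside a pocket must remain attached to the spanning tree.

\begin{proposition}
\label{prop:slides}
The walk contains at least $2q - 2hK - O(\sqrt{n})$ slides.
\end{proposition}

\begin{proof}
Call \defn{opening} the first slide of a pebble starting in~$A$, and \defn{closing} the last slide of a pebble ending in~$A'$.
Since $A \cap T' = A' \cap T = \varnothing$, there are $|A|$ opening slides and $|A'|$ closing slides.
A slide is both opening and closing only if its pebble is direct.
We discard some opening slides, including those of all direct pebbles, and partly replace them by other slides.
We start by discarding those of the $O(h)$ direct pebbles that are not central.

Consider a cluster with right pivots, and let $j$ and~$j'$ be its smallest and largest heights, so that~$j' - j \le 2h+2$.
Let
\[
X = \{ L_x \mid j+h+3 \le x \le j'+h-1 \},
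\]
and let $\omega$ be the number of outputs with both ends in~$X$.

\medskip\noindent\textbf{Discarded slides.}
Discard the opening slides of the pebbles starting on an edge incident to one of $R_j, \dots, R_{j'+1}$.
The triangles of the strip just below these edges contain $j'-j+2$ sides of the right chain, and $j'-j+2$ sides of the left chain.
All but at most six of the latter have both ends in~$X$.
By the definition of~$A$, we thus discard at most $2h + \omega + O(1)$ slides.

\medskip\noindent\textbf{Substitutes.}
Consider the time when a pebble of height~$j'$ in the cluster slides.
The set~$X$ lies strictly inside its pocket.
It contains at least $\omega-1$ entire paths of inputs.
Contract all paths of inputs in the current spanning tree, and root it at~$R_{j'}$.
Each of our paths is joined to its parent by a different free pebble.
The edge carrying this pebble has one end in~$X$, and its other end in the pocket.
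If this pebble has already moved, we call \defn{substitute} the slide that last brought it to this edge.
Otherwise it started outside~$A$, since both ends of its edge are on the left chain.

A substitute lands on an edge with both ends on the left chain, so it is not closing.
We claim that if it is opening, then it has been discarded.
Suppose that it starts from~$R_yL_z \in A$, and let~$L_x \in X$ be an end of the edge where it lands.
Then $L_z$ lies in the pocket, so $y \le z-h \le j'+1$.
Moreover, $R_yL_x$ is an edge of the triangle in which the slide takes place.
If~$y < j$, this edge crosses both the initial and the final edge of a direct pebble with pivot~$R_j$.
This is impossible, because one of these two edges is present at all times.
Hence $j \le y \le j'+1$, which proves the claim.

The edges used for this cluster have both indices at most~$j'+h+1$.
Those used for a lower cluster with right pivots have an index larger than~$j'+h+3$.
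So different clusters use different edges, and have different substitutes.

\medskip
The clusters with left pivots are treated in the same way, exchanging left with right and reading the indices backwards.
This preserves the rules defining $Z$ and~$Z'$, and it changes the bound on the discarded slides by~$O(1)$.
Their substitutes land on edges with both ends on the right chain, so they differ from the previous ones.

The closing slides, the remaining opening slides and the substitutes are therefore all distinct.
Only $O(h)$ free pebbles start outside~$A$, and each of them prevents at most one substitute.
The number of slides is thus at least
\[
|A'| + |A| - \sum_{\text{clusters}} \big( 2h + \omega + O(1) \big) + \sum_{\text{clusters}} (\omega - 1) - O(h) = 2q - 2hK - O(\sqrt{n}).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assocoipahedra}]
By Propositions~\ref{prop:rotations} and~\ref{prop:slides}, any walk from $(T,S)$ to~$(T',S')$ has length at least $2n + 2q - O(\sqrt{n}) = 2d - O(\sqrt{n})$.
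Small values of~$n$ are absorbed in the constant~$C$.

For the upper bound, choose $v$ on a longest path of inputs.
By Lemma~\ref{lem:star}, any pair~$(T,S)$ is within distance $(n-3) + (q-1) = d$ of a star at~$v$.
In such a star, each other path of inputs is joined to~$v$ by exactly one free pebble.
One slide moves the end of this pebble along one input of its path.
Any two stars at~$v$ are therefore at distance at most~$\iota(\alpha)$.
\end{proof}

Our results give the order of magnitude of all these diameters, and the leading constant for one color, but not their exact values.
We leave three questions open.

\begin{problem}
Is $4\ell - \delta_\ell^{1,0}$ bounded?
Can $\delta(\alpha) - 2d$ grow linearly with~$d$ when $\iota(\alpha)$ does?
For a fixed number $k \ge 2$ of colors, does $\delta_\ell^{b,u}/\ell$ converge, and to which limit?
\end{problem}


\begin{thebibliography}{BKUV25}

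\bibitem[BKUV25]{BKUV}
H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem[CLP18]{CLP}
J.~Cardinal, S.~Langerman and P.~P\'erez-Lantero.
On the diameter of tree associahedra.
\emph{Electron. J. Combin.}, 25(4), 2018.

\bibitem[CP16]{CeballosPilaud}
C.~Ceballos and V.~Pilaud.
The diameter of type~$D$ associahedra and the non-leaving-face property.
\emph{European J. Combin.}, 51:109--124, 2016.

\bibitem[CW82]{CulikWood}
K.~Culik and D.~Wood.
A note on some tree similarity measures.
\emph{Inform. Process. Lett.}, 15(1):39--42, 1982.

\bibitem[Deh10]{Dehornoy}
P.~Dehornoy.
On the rotation distance between binary trees.
\emph{Adv. Math.}, 223(4):1316--1355, 2010.

\bibitem[Pil22]{Pilaud}
V.~Pilaud.
Pebble trees.
arXiv:2205.06686, 2022.

\bibitem[PT18]{PoirierTradler}
K.~Poirier and T.~Tradler.
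The combinatorics of directed planar trees.
\emph{J. Combin. Theory Ser.~A}, 160:31--61, 2018.

\bibitem[Pou14]{Pournin14}
L.~Pournin.
The diameter of associahedra.
\emph{Adv. Math.}, 259:13--42, 2014.

\bibitem[Pou17]{Pournin17}
L.~Pournin.
The asymptotic diameter of cyclohedra.
\emph{Israel J. Math.}, 219(2):609--635, 2017.

\bibitem[STT88]{STT88}
D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1(3):647--681, 1988.

\bibitem[STT92]{STT92}
D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston.
Short encodings of evolving structures.
\emph{SIAM J. Discrete Math.}, 5(3):428--450, 1992.

\end{thebibliography}

\end{document}
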